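# A short proof of the universal limit shape near the $y$-axis for last-passage percolation in a random environment

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider directed last-passage percolation in the quadrant, with a weight distribution drawn at random for every row. By a theorem of Lin and Seppäläinen, which is the main result of Lin's dissertation, the time constant satisfies $\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$ as $\alpha\downarrow0$. We give a short, self-contained proof under the same tail assumptions. Lindeberg's method replaces the weights by Bernoulli weights with the same row variances, and an identity on a single lattice square solves the Bernoulli model. The proof also covers ergodic environments and gives an explicit error bound.

## 1. Introduction

This paper gives an elementary proof of a universality theorem for the corner growth model in a random environment.

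The model has a description in terms of queues. Customers $0,\dots,k$ pass in order through servers $0,\dots,n$, and customer $i$ occupies server $j$ for time $X(i,j)$. The system empties at a time equal to the largest total weight of an up-right lattice path from $(0,0)$ to $(k,n)$; see Glynn and Whitt [6]. This maximum makes sense for weights of either sign. Its growth rate in the direction $(x,y)$ is the time constant $\Psi(x,y)$.

Rost [14] computed $\Psi$ for i.i.d. exponential weights. For general i.i.d. weights with mean $\mu$ and variance $\sigma^2$, Martin [12] proved under a tail condition that

$$\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0. \tag{1.1}$$

Now let the weights of row $j$ have a random law $F_j$. Lin [10, Theorem 4.1.1] and Lin and Seppäläinen [11, Theorem 2.2] showed that (1.1) persists for i.i.d. $\{F_j\}$, where $\mu$ and $\sigma^2$ are the averages of the row means and of the row variances. This is the result we reprove, as Theorem 4.1.

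The only earlier proof we know, that of [10, 11], follows Martin's scheme. Two Bernoulli models are first solved by means of particle systems and convex duality. The weights are then summed in blocks, replaced by Gaussians through a nonuniform Berry–Esseen theorem, and recentered. To identify the constant, the same reduction is applied to exponential weights, after a truncation that preserves two moments. Finally, the implicit shape formula of Seppäläinen and Krug [16] is expanded near the axis.

In that scheme the Bernoulli models only control errors. The key point here is that one of them also supplies the main term. Near the $y$-axis we may discard the weights at which a path steps to the right. What remains is a *strict-weak* path, with one site in each row, and for such paths Bernoulli weights are solvable. The Bernoulli parameters can match any bounded sequence of row variances, up to a common scale factor. Since there are only $e^{O(n\alpha\log(1/\alpha))}$ paths, one Taylor expansion shows that matching two moments is enough.

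Thus we need no blocks, no Gaussian approximation, no exponential model and no particle system. We do not use Martin's theorem either, and recover it as a special case.

*Further remarks on the literature.* The tools have the following origins, although every estimate we need is proved below.

- Splitting a path into two strict-weak paths, and writing tails as integrals of Bernoulli variables, are taken from [12] and [10, 11].
- The strict-weak Bernoulli model was solved by Seppäläinen [15], and in a random environment by Gravner, Tracy and Widom [7] and in [10, 11]. In the limit $n\to\infty$, Proposition 3.1 also follows from the formulas of [10, 11].
- Lemma 3.2 is a form of the discrete-time Burke theorem [8]. Basdevant, Enriquez, Gerin and Gouéré [2] used such a local identity for homogeneous Bernoulli models, and Emrah [5] used stationary boundaries with inhomogeneous parameters. Perturbing the boundary parameter to locate the maximizing path is an idea from [3, 1].
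- Lemma 4.2 is Lindeberg's method applied to a smoothed maximum, as in Chatterjee [4]. Suidan [18] used the method for last passage in thin rectangles, and Ransford [13] used it for polymers. Summing the remainders against Gibbs probabilities appears in Talagrand [19] and Sharma [17], and interpolation through mixtures appears in Knowles and Yin [9].

Our contribution is to combine these tools into a direct comparison with the Bernoulli model.

*Organization of the paper.* Section 2 defines the model and Section 3 treats Bernoulli weights. Section 4 states and proves the theorem, and then discusses the error term.

*Some frequently used notation.* The symbols $\mathbb P,\mathbb E$ refer to the environment, $P,E$ to the weights given the environment, and $\mathbf P,\mathbf E$ to the joint law. The norm of $L^2(\mathbf P)$ is $\|\cdot\|_2$. For a random array $W$ we write $W^\circ=W-EW$. Essential suprema are taken under $\mathbb P$, and $\mathbf 1\{\cdot\}$ is an indicator.

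## 2. The last-passage model and its time constant

The environment is a stationary ergodic sequence $\{F_j\}_{j\ge0}$ of distribution functions on $\mathbb R$. Conditionally on it, the weights $X(i,j)$, $i,j\ge0$, are independent and $X(i,j)$ has law $F_j$. The four tail assumptions of [10, Theorem 4.1.1] are

$$\int_0^\infty\bigl(\mathbb E[1-F_0(t)]\bigr)^{1/2}dt+\int_{-\infty}^0\bigl(\mathbb E F_0(t)\bigr)^{1/2}dt<\infty, \tag{2.1}$$

$$\int_0^\infty\operatorname{ess\,sup}\,(1-F_0(t))\,dt+\int_{-\infty}^0\operatorname{ess\,sup}F_0(t)\,dt<\infty. \tag{2.2}$$

They imply that the quantities

$$\tau(M)=\int_M^\infty\mathbf P(|X(0,0)|>t)^{1/2}\,dt,\qquad K=\int_0^\infty\operatorname{ess\,sup}P(|X(0,0)|>t)\,dt$$

are finite for $M\ge0$, and that $\tau(M)\to0$ as $M\to\infty$. Since $(|x|-M)_+=\int_M^\infty\mathbf 1\{|x|>t\}\,dt$, Minkowski's inequality gives

$$\bigl\|(|X(0,0)|-M)_+\bigr\|_2\le\tau(M). \tag{2.3}$$

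In particular the weights are square integrable. Put $\mu=\mathbf EX(0,0)$ and $\sigma=\|X^\circ(0,0)\|_2$. Then $\mu$ and $\sigma^2$ are the $\mathbb P$-averages of the mean and the variance of $F_0$.

Fix $\alpha>0$. Throughout, $k=\lfloor n\alpha\rfloor$. For an array $w$, let $T(w)$ be the largest sum of $w$ along an up-right nearest-neighbor path from $(0,0)$ to $(k,n)$, with the last site excluded. The time constant is the usual almost sure and $L^1$ limit of $n^{-1}T(X)$, so that

$$\Psi(\alpha,1)=\lim_{n\to\infty}n^{-1}\mathbf E\,T(X). \tag{2.4}$$

We will estimate the upper and lower limits in (2.4) directly, so the existence of the limit plays no part in the argument (see also Remark 4.3).

Define the two strict-weak last-passage times

$$T_\uparrow(w)=\max_{0\le i_0\le\dots\le i_{n-1}\le k}\ \sum_{j=0}^{n-1}w(i_j,j),\qquad T_\to(w)=\max_{0\le j_0\le\dots\le j_{k-1}\le n}\ \sum_{i=0}^{k-1}w(i,j_i).$$

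The sites from which an up-right path steps up form a sequence admissible for $T_\uparrow$, and every admissible sequence arises in this way. The other sites of the path form a sequence admissible for $T_\to$. Hence

$$|T(w)-T_\uparrow(w)|\le T_\to(|w|). \tag{2.5}$$

Both functionals are monotone, positively homogeneous and subadditive. Subadditivity extends to integrals, as in $T_\uparrow(\int w_t\,dt)\le\int T_\uparrow(w_t)\,dt$. Moreover, $T_\uparrow$ uses exactly one site from each of the rows $0,\dots,n-1$. So whenever $EW(i,j)$ does not depend on $i$,

$$T_\uparrow(W)=T_\uparrow(W^\circ)+\sum_{j<n}EW(0,j). \tag{2.6}$$

## 3. Results for Bernoulli models with strict-weak paths

Let $p_j=p(F_j)$ for a measurable function $p$ with values in $[0,1]$. Given the environment, let the $B(i,j)$ be independent Bernoulli variables with means $p_j$. Write

$$\bar p=\mathbb Ep_0,\qquad v=\mathbb E[p_0(1-p_0)],\qquad b=\operatorname{ess\,sup}p_0.$$

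**Proposition 3.1.** *For every $n\ge1$,*

$$\mathbf E\,T_\uparrow(\pm B^\circ)\le2\sqrt{(k+1)nv}, \tag{3.1}$$

$$\mathbf E\,T_\to(B)\le kb+2\sqrt{k(n+1)\bar p}. \tag{3.2}$$

*Furthermore,*

$$\liminf_{n\to\infty}n^{-1}\mathbf E\,T_\uparrow(B^\circ)\ge2\sqrt{\alpha v}-2\alpha. \tag{3.3}$$

All three bounds come from adding boundary weights. For the moment the parameters are deterministic, and may depend on both coordinates. For $0\le i\le k$ and $0\le j<n$, take independent variables

- $B(i,j)$, Bernoulli with mean $p_{ij}$;
- $I_i$, geometric on $\{0,1,2,\dots\}$ with mean $u_i\ge0$;
- $J_j$, Bernoulli with mean $r_j$.

We place them on the edges of the rectangle $[-1,k]\times[0,n]$. The bottom edge from $(i-1,0)$ to $(i,0)$ carries $I_i$. The left edge from $(-1,j)$ to $(-1,j+1)$ carries $J_j$. For $i\ge0$, the edge from $(i,j)$ to $(i,j+1)$ carries $B(i,j)$. All other edges carry $0$.

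Let $H(i,j)$ be the largest weight of an up-right path from $(-1,0)$ to $(i,j)$, and put $H=H(k,n)$. All weights are nonnegative. Hence $T_\uparrow(B)\le H$, and the $B$-weights on any path add up to at most $T_\uparrow(B)$.

**Lemma 3.2.** *Suppose that*

$$u_i(r_j-p_{ij})=p_{ij}(1-r_j)\qquad\text{for all }i,j. \tag{3.4}$$

*Then $H=\sum_{j<n}J_j+\sum_{i\le k}I_i'$, where the vector $(I_i')$ has the same law as $(I_i)$. In particular $EH=\sum_jr_j+\sum_iu_i$.*

*Proof.* Consider one unit square, and drop the indices. Let $B$ be the weight of its right edge, and let $I$ and $J$ be the increments of $H(\cdot,\cdot)$ along its bottom and left edges. The increment along its diagonal is $\max(I+B,J)$. So the increments along its top and right edges are

$$I'=(I+B-J)_+,\qquad J'=\max(B,J-I).$$

Suppose that $I,J,B$ are independent, with $I$ geometric of mean $u$ and $J,B$ Bernoulli of means $r,p$. We claim that $(I',J')$ has the same law as $(I,J)$.

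Write $g_m=P(I=m)=u^m/(1+u)^{m+1}$. Condition (3.4) can be rewritten as $ur(1-p)=(1+u)p(1-r)$, which gives

$$g_{m+1}\,r(1-p)=g_m\,p(1-r),\qquad m\ge0.$$

This is detailed balance for the birth-and-death step $I\mapsto I'$, so $I'$ has law $g$. Also, $J'=0$ exactly when $B=0$ and $J\le I$. Therefore

$$P(I'=m,\ J'=0)=(1-p)\bigl[(1-r)g_m+rg_{m+1}\bigr]=(1-r)g_m.$$

Since $J'\in\{0,1\}$, the claim follows.

Now visit the squares row by row from the bottom, and from left to right in each row, each time replacing $(I,J)$ by $(I',J')$. By the claim, the current increments and the unused $B$'s remain independent and keep their laws. At the end, the increments $I_i'$ along the top of the rectangle have the law of $(I_i)$. Adding the increments along the left side and the top gives $H$. ∎

We return to the random environment and apply the lemma conditionally on it.

*Proof of (3.1) and (3.2).* For $u>0$, condition (3.4) holds with $p_{ij}=p_j$,

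$$u_i=u,\qquad r_j=r_j(u)=p_j+\frac{p_j(1-p_j)}{u+p_j}\in[0,1]. \tag{3.5}$$

From $T_\uparrow(B)\le H$ and (2.6) we get $\mathbf E\,T_\uparrow(B^\circ)\le(k+1)u+nv/u$. The infimum over $u$ gives (3.1) with the plus sign. Replacing $B$ by $1-B$ gives the minus sign.

The functional $T_\to$ is $T_\uparrow$ with the coordinates, and the roles of $k$ and $n$, exchanged. For $b<r\le1$, apply the lemma to the transposed array, with $k$ Bernoulli boundary weights of mean $r$ and $n+1$ geometric boundary weights of means

$$u_j=\frac{p_j(1-r)}{r-p_j}\le\frac{p_j}{r-b}.$$

This gives $\mathbf E\,T_\to(B)\le kr+(n+1)\bar p/(r-b)$. The same bound holds for $r>1$, because $T_\to(B)\le k$. The infimum over $r>b$ gives (3.2). ∎

*Proof of (3.3).* The left side is nonnegative, since the sum of $B^\circ$ along a fixed path has mean zero. So we may assume $\alpha<v$. We will show that for the best $u$, the boundary contributes almost nothing to $H$.

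Use the parameters (3.5), and show the dependence on $u$ by a superscript. Construct the boundary weights for all $u>0$ from the same independent uniform variables, so that $I_i^u$ is nondecreasing and $J_j^u$ is nonincreasing in $u$. Fix $0<\varepsilon<\alpha$, let $m=\lfloor n\varepsilon\rfloor$, and put

$$S^u=\sum_{i<m}I_i^u,\qquad R^u=\sum_{j<m}J_j^u,\qquad\rho(u)=\mathbb E\,r_0(u),\qquad f(u)=\alpha u+\rho(u).$$

By Lemma 3.2, Chebyshev's inequality and the ergodic theorem, for each $u>0$,

$$H^u/n\to f(u),\qquad S^u/n\to\varepsilon u,\qquad R^u/n\to\varepsilon\rho(u)\qquad\text{in $\mathbf P$-probability.} \tag{3.6}$$

The continuous function $-\rho'(u)=\mathbb E[p_0(1-p_0)/(u+p_0)^2]$ lies between $v/(u+1)^2$ and $v/u^2$. As $\alpha<v$, we can fix $u>0$ with $\rho'(u)=-\alpha$, that is, with $f'(u)=0$.

Let $0<\delta<u$, and consider a maximizing path for $H^u$. There are three possibilities.

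- It uses at most $m$ bottom or left edges. These contribute at most $S^u+R^u$.
- It begins with more than $m$ bottom edges, and so uses no left edge. Changing $u$ to $u+\delta$ raises its weight by at least $S^{u+\delta}-S^u$.
- It begins with more than $m$ left edges, and so uses no bottom edge. Changing $u$ to $u-\delta$ raises its weight by at least $R^{u-\delta}-R^u$.

Consequently

$$H^u\le\max\Bigl\{T_\uparrow(B)+S^u+R^u,\ \ H^{u+\delta}-(S^{u+\delta}-S^u),\ \ H^{u-\delta}-(R^{u-\delta}-R^u)\Bigr\}.$$

Divide by $n$. By (3.6), the left side tends to $f(u)$, and the last two entries on the right tend to

$$f(u+\delta)-\varepsilon\delta=f(u)-\varepsilon\delta+o(\delta)$$

and

$$f(u-\delta)-\varepsilon\bigl(\rho(u-\delta)-\rho(u)\bigr)=f(u)-\varepsilon\alpha\delta+o(\delta).$$

For a small fixed $\delta$, both limits are strictly less than $f(u)$. Hence $T_\uparrow(B)\ge H^u-S^u-R^u$ with probability tending to one. Since $T_\uparrow(B)\ge0$, it follows that

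$$\liminf_{n\to\infty}n^{-1}\mathbf E\,T_\uparrow(B)\ge f(u)-\varepsilon(u+1).$$

Let $\varepsilon\downarrow0$ and use (2.6). The left side of (3.3) is then at least

$$f(u)-\bar p\ \ge\ \alpha(u+1)+\frac{v}{u+1}-\alpha\ \ge\ 2\sqrt{\alpha v}-\alpha.\qquad∎$$

## 4. Universality near the $y$-axis

**Theorem 4.1.** *Let $\{F_j\}$ be stationary and ergodic, for example i.i.d., and assume (2.1) and (2.2). Then*

$$\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0.$$

*More precisely, for all $M>0$ and $0<\alpha\le1/4$,*

$$\bigl|\Psi(\alpha,1)-\mu-2\sigma\sqrt\alpha\bigr|\le8\tau(M)\sqrt\alpha+K\alpha+15M\Bigl(\alpha\log\frac1\alpha\Bigr)^{2/3}. \tag{4.1}$$

The first assertion follows from (4.1): divide by $\sqrt\alpha$, let $\alpha\downarrow0$, and then let $M\to\infty$.

### 4.1. Proof of Theorem 4.1

We first compare two bounded arrays whose first two moments agree.

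**Lemma 4.2.** *Let each of $\xi$ and $\eta$ be an array of independent $[-1,1]$-valued variables. Suppose $E\xi(z)=E\eta(z)$ and $E\xi(z)^2=E\eta(z)^2$ at every site $z$. Then for $0<\beta\le1$,*

$$\bigl|E\,T_\uparrow(\xi)-E\,T_\uparrow(\eta)\bigr|\le\frac1\beta\log\binom{n+k}{k}+3\beta^2n.$$

*Proof.* Let $\gamma$ range over the $\binom{n+k}{k}$ sets of $n$ sites that are admissible for $T_\uparrow$, and define

$$\Phi(w)=\frac1\beta\log\sum_\gamma\exp\Bigl(\beta\sum_{z\in\gamma}w(z)\Bigr).$$

Then $0\le\Phi-T_\uparrow\le\beta^{-1}\log\binom{n+k}{k}$. So it suffices to prove that $|E\Phi(\xi)-E\Phi(\eta)|\le3\beta^2n$.

Let $\partial_z$ denote differentiation in $w(z)$, and put $q_z=\partial_z\Phi$. This is the probability that $z\in\gamma$ when $\gamma$ is chosen in proportion to its term in the sum. Hence $\sum_zq_z=n$. Direct differentiation gives

$$\partial_zq_z=\beta q_z(1-q_z),\qquad\partial_z^3\Phi=\beta^2q_z(1-q_z)(1-2q_z).$$

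By the first identity, moving $w(z)$ within $[-1,1]$ changes $q_z$ by a factor of at most $e^{2\beta}\le e^2$. Write $w^{z,x}$ for $w$ with its entry at $z$ replaced by $x$. The second identity now gives

$$|\partial_z^3\Phi(w^{z,x})|\le e^2\beta^2q_z(w)\qquad\text{for }x,\,w(z)\in[-1,1]. \tag{4.2}$$

Take $\xi$ and $\eta$ independent. For $s\in[0,1]$, form the array $W_s$ by choosing, independently at each site, $\xi(z)$ with probability $s$ and $\eta(z)$ otherwise. The law of $W_s$ is a product of factors that are affine in $s$. By the product rule,

$$\frac{d}{ds}E\Phi(W_s)=\sum_zE\Bigl[\Phi\bigl(W_s^{z,\xi(z)}\bigr)-\Phi\bigl(W_s^{z,\eta(z)}\bigr)\Bigr].$$

Expand $x\mapsto\Phi(W_s^{z,x})$ to second order at $x=0$. The coefficients depend only on the sites other than $z$, so the two Taylor polynomials have the same expectation. By (4.2), each of the two remainders is at most $\frac16e^2\beta^2q_z(W_s)$ in absolute value. Therefore

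$$\Bigl|\frac{d}{ds}E\Phi(W_s)\Bigr|\le\frac{e^2}{3}\beta^2\,E\sum_zq_z(W_s)\le3\beta^2n.$$

Integrate over $s\in[0,1]$. ∎

We now prove (4.1). Fix $M>0$ and $0<\alpha\le1/4$. Write $X=Y+Z$, where $Y=(X\wedge M)\vee(-M)$.

**Step 1: discard the horizontal steps.** We have $|X|\le M+\int_M^\infty\mathbf 1\{|X|>t\}\,dt$. Apply (3.2) to each Bernoulli array $\mathbf 1\{|X|>t\}$ and integrate in $t$. Together with (2.5) and (2.6), this gives

$$\bigl|\mathbf E\,T(X)-n\mu-\mathbf E\,T_\uparrow(X^\circ)\bigr|\le\mathbf E\,T_\to(|X|)\le k(M+K)+2\tau(M)\sqrt{k(n+1)}. \tag{4.3}$$

**Step 2: discard the tails.** We have

$$Z^\circ=\int_M^\infty\bigl(\mathbf 1\{X>t\}^\circ-\mathbf 1\{X<-t\}^\circ\bigr)\,dt.$$

For both Bernoulli arrays in the integrand, the parameter $v$ is at most $\mathbf P(|X(0,0)|>t)$. So subadditivity and (3.1) give $\mathbf E\,T_\uparrow(\pm Z^\circ)\le4\tau(M)\sqrt{(k+1)n}$. Fubini's theorem applies here because the weights are integrable and finitely many sites are involved. Since

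$$-T_\uparrow(-Z^\circ)\le T_\uparrow(X^\circ)-T_\uparrow(Y^\circ)\le T_\uparrow(Z^\circ),$$

we obtain

$$\bigl|\mathbf E\,T_\uparrow(X^\circ)-\mathbf E\,T_\uparrow(Y^\circ)\bigr|\le4\tau(M)\sqrt{(k+1)n}. \tag{4.4}$$

Put $\sigma_M=\|Y^\circ(0,0)\|_2$. By (2.3),

$$|\sigma-\sigma_M|\le\|Z^\circ(0,0)\|_2\le\|Z(0,0)\|_2\le\tau(M). \tag{4.5}$$

**Step 3: pass to Bernoulli weights.** The entries of $Y^\circ/(2M)$ lie in $[-1,1]$. Their conditional variances are at most $1/4$, because $|Y|\le M$. So there is a unique $p_j\in[0,1/2]$, a measurable function of $F_j$, such that

$$p_j(1-p_j)=\frac{E[Y^\circ(0,j)^2]}{4M^2}.$$

Let $B$ be the Bernoulli array with these parameters. Its parameter $v$ satisfies $2M\sqrt v=\sigma_M$. Thus (3.1) and (3.3) give

$$\limsup_{n\to\infty}\bigl|2Mn^{-1}\mathbf E\,T_\uparrow(B^\circ)-2\sigma_M\sqrt\alpha\bigr|\le4M\alpha. \tag{4.6}$$

Let $\beta=(\alpha\log\frac1\alpha)^{1/3}\le1$. The binomial theorem gives $\binom{n+k}{k}\alpha^k\le(1+\alpha)^{n+k}$. Since $1+\alpha\le\log\frac1\alpha$ for $\alpha\le1/4$,

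$$\log\binom{n+k}{k}\le n\alpha\Bigl(\log\frac1\alpha+1+\alpha\Bigr)\le2n\beta^3.$$

Given the environment, the arrays $Y^\circ/(2M)$ and $B^\circ$ satisfy the hypotheses of Lemma 4.2. Averaging its conclusion over the environment, we get

$$\bigl|\mathbf E\,T_\uparrow(Y^\circ)-2M\,\mathbf E\,T_\uparrow(B^\circ)\bigr|\le10M\beta^2n. \tag{4.7}$$

Combining (4.3)–(4.7) yields

$$\limsup_{n\to\infty}\bigl|n^{-1}\mathbf E\,T(X)-\mu-2\sigma\sqrt\alpha\bigr|\le8\tau(M)\sqrt\alpha+K\alpha+5M\alpha+10M\beta^2.$$

As $\alpha\le\beta^3\le\beta^2$, this gives (4.1) and proves Theorem 4.1. ∎

**Remark 4.3.** Working with expectations in (2.4) requires no estimate beyond those above. Indeed, $|T(X)-T(Y)|\le T_\uparrow(|Z|)+T_\to(|Z|)$, where $|Z|=\int_M^\infty\mathbf 1\{|X|>t\}\,dt$. By (2.6), (3.1) and (3.2),

$$\sup_{n\ge1}\,n^{-1}\mathbf E\,|T(X)-T(Y)|\longrightarrow0\qquad\text{as }M\to\infty.$$

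Since $n^{-1}|T(Y)|\le(1+\alpha)M$, the sequence $n^{-1}T(X)$ is uniformly integrable. The same display reduces its $L^1$ convergence to the case of bounded weights, which is the standard application of the subadditive ergodic theorem.

### 4.2. The size of the error term

If $|X(0,0)|\le M$ almost surely, then $\tau(M)=0$ and $K\le M$. So (4.1) has the following consequence.

**Corollary 4.4.** *If the environment is stationary and ergodic and the weights are bounded by $M$ in absolute value, then for $0<\alpha\le1/4$,*

$$\bigl|\Psi(\alpha,1)-\mu-2\sigma\sqrt\alpha\bigr|\le16M\Bigl(\alpha\log\frac1\alpha\Bigr)^{2/3}.$$

This improves the error $o(\alpha^{3/5-\varepsilon})$ obtained for bounded weights in [10, Section 4.1.2]. It does not reach the order $O(\alpha)$ conjectured in [10, Chapter 1].
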